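\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Exponential growth of cyclic summands]{Exponential growth of cyclic summands in the homotopy groups of finite suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a connected finite complex with $p$-torsion in its homology, and let $p^s$ be the smallest order of a cyclic summand of this torsion. We prove, at every prime, that the number of $\Z/p^r$-summands in the homotopy groups of $\Sigma X$ grows exponentially for each $r\leq s+1$. This range is optimal for $p\geq 5$. When the reduced homology is torsion free of rank at least two we obtain all $r$, apart from one class of complexes at the prime $2$. In particular, at an odd prime every simply connected finite suspension other than a point or a sphere is $\Z/p$- and $\Z/p^2$-hyperbolic.
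\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent The rational homotopy groups of a simply connected finite complex either have finite total dimension or grow exponentially, and in the second case the complex is called rationally hyperbolic. Huang and Wu \cite{HW} began the study of the same phenomenon for torsion summands of a given order.

\begin{definition}[\cite{HW}]
A space $Y$ is \textit{$\Z/p^r$-hyperbolic} if
\[
\liminf_n\frac{\ln t_n}{n}>0,
\]
where $t_n$ is the number of $\Z/p^r$-summands in $\bigoplus_{m\leq n}\pi_m(Y)$.
\end{definition}

Their general criterion \cite[Theorem 1.5]{HW} gives the $\Z/p^r$-hyperbolicity of a finite suspension $\Sigma X$ under three hypotheses and a coprimality condition. Two of the hypotheses ask that suspensions of $X$ split off its smash powers and off the Selick--Wu functors $\tilde{Q}^{\max}_n(X)$. The third asks that a family of $\Z/p^r$-summands be known in advance. They also proved that the Moore space $P^n(p^s)$ is $\Z/p^s$- and $\Z/p^{s+1}$-hyperbolic \cite[Theorem 1.6]{HW}.

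The smaller orders for Moore spaces were supplied by Zhu--Pan \cite{ZP} and Boyde \cite{Boyde2}. Boyde also showed that a wedge of two spheres is $\Z/p^r$-hyperbolic for all $p$ and $r$ \cite{Boyde1}. For general suspensions at odd primes he gave a $K$-theoretic criterion, which does not specify the orders \cite{Boyde1}, and a homological one, which gives the order of any torsion summand of the bottom homology group \cite{Boyde2}. Huang and Theriault conjectured that a rationally hyperbolic finite complex is $\Z/p^r$-hyperbolic for all $p$ and $r$ \cite[Conjecture 1.6]{HT}; for several families this is known at almost all primes \cite{HT, Huang}. Recently Huang, Wu and Yang \cite{HWY} showed that $P^m(2^s)\wedge\mathbb{H}P^2$ is $\Z/2^{s+2}$-hyperbolic for $m\geq4$ and $s\geq2$.

In this paper we replace the hypotheses of Huang and Wu by a condition on homology alone. If $H_\ast(X;\Z)$ has $p$-torsion, let $s(X)$ be the least $s\geq1$ such that $\Z/p^s$ is a direct summand of $H_\ast(X;\Z)$.

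\begin{theorem}[Theorem \ref{shift}]\label{main}
Let $p$ be any prime and let $X$ be a connected finite complex with $p$-torsion in its homology. Then $\Sigma X$ is $\Z/p^r$-hyperbolic for every $1\leq r\leq s(X)+1$.
\end{theorem}

Thus the range $r\leq s+1$ known for Moore spaces holds for all finite complexes, whatever their attaching maps. It cannot be enlarged in general: $p^{s+1}$ annihilates $\pi_\ast(P^n(p^s))$ for $n\geq 4$ when $p\geq5$ \cite{Neisen87}, and when $p=2$ and $s\geq6$ \cite{Theriault}. The limiting case $s(X)=\infty$ is as follows.

\begin{theorem}[Theorem \ref{shift} and Theorem \ref{free}]\label{mainfree}
Let $X$ be a connected finite complex such that $\tilde H_\ast(X;\Z_{(p)})$ is free of rank at least two. If $p=2$, suppose that $H^\ast(X;\F_2)$ is nonzero in some odd degree, or that $Sq^2$ acts nontrivially on it. Then $\Sigma X$ is $\Z/p^r$-hyperbolic for every $r\geq1$.
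\end{theorem}

For example, the conjecture of Huang and Theriault holds at all primes for $\Sigma\mathbb{C}P^n$ and $\Sigma U(n)$, $n\geq2$. The two theorems together give a statement with no hypothesis on torsion.

\begin{corollary}
Let $p$ be odd and let $X$ be a connected finite complex with $\dim\tilde H_\ast(X;\F_p)\geq2$. Then $\Sigma X$ is $\Z/p$- and $\Z/p^2$-hyperbolic.
\end{corollary}

Spheres have to be excluded, by the subexponential bound of Burklund and Senger \cite{BS}. For $p\geq5$ the space $P^n(p)$ shows that $\Z/p^3$ cannot be added.

In each case we prove more than hyperbolicity. There are $a\geq1$, $\lambda>0$ and $C>1$, depending on $X$, $p$ and $r$, such that
\begin{equation}\label{gap}
t_{n+a}-t_n\geq\lambda C^n\qquad\text{for all }n\geq1.
\end{equation}
This is the inequality of \cite[Question 1.8]{HW}, without the linear bound on $a$ requested there.

The proof begins, as in \cite{HW}, by splitting many suspensions of a fixed complex off $\Omega\Sigma X$. Such retracts were constructed in special cases by Beben--Wu \cite{BW} and Chen--Wu \cite{CW}. The main difficulty is to find a summand of order exactly $p^r$ when nothing is known about the attaching maps. We look for it in the $p$-th layer of the Goodwillie tower. The Segal conjecture gives elements of large order in this layer, and they die after sufficiently many suspensions. We show that this cannot happen unless a $\Z/p^r$-summand occurs on the way (Proposition \ref{steps}). This proves the range $r\leq s(X)$, and the last order comes from a homology class of the same layer. For torsion free complexes the necessary suspensions need not be available, and we then use Adams operations.

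Our results do not settle the conjecture of Huang and Theriault for all suspensions. Two cases are left open.

\begin{question}
Let $X$ be a connected finite complex with $\dim\tilde H_\ast(X;\mathbb{Q})\geq2$. Is $\Sigma X$ $\Z/p^r$-hyperbolic

$1)$ when $X$ has $p$-torsion and $r>s(X)+1$?

$2)$ when $p=2$, the ${\rm mod}~2$ cohomology lies in even degrees, and $Sq^2=0$?
\end{question}

Section \ref{sec:retracts} constructs the retracts. Section \ref{sec:layer} compares the $p$-th layer with unstable homotopy groups. Theorem \ref{main} is proved in Section \ref{sec:torsion}, and the proof of Theorem \ref{mainfree} is completed in Section \ref{sec:free}.

\section{Periodic retracts of loop suspensions}\label{sec:retracts}
\noindent From now on all spaces and spectra are localized at $p$. For a finite spectrum $E$ and large $N$, we also write $\Sigma^NE$ for the corresponding complex in the Freudenthal range. The \textit{bottom degree} of $E$ is the lowest degree in which its homology is nonzero. We recognize summands by the following lemma.

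\begin{lemma}\label{summand}
For a $\Z_{(p)}$-module $A$ the following are equivalent:

$1)$ $A$ has a $\Z/p^r$-summand;

$2)$ some $x\in A$ satisfies $p^rx=0$ and $p^{r-1}x\notin p^rA$;

$3)$ some $x\in A$ satisfies $p^rx\in p^{r+1}A$ and $p^{r-1}x\notin p^rA$.
\end{lemma}
\begin{proof}
Clearly $1)$ implies $3)$. If $p^rx=p^{r+1}y$ in $3)$, then $x-py$ satisfies $2)$. Given $2)$, the composite $\Z/p^r\to A\to A/p^rA$ defined by $x$ is injective. It splits since $\Z/p^r$ is self-injective.
\end{proof}

\subsection{Retracts of bounded size}
Let $X$ be a noncontractible connected finite complex, $V=\tilde H_\ast(X;\F_p)$ and $d=\dim V$. An idempotent $e\in\Z_{(p)}[\Sigma_k]$ is realized in homology by a self-map of $\Sigma X^{\wedge k}$, whose telescope $T(e)$ is a retract with homology $\Sigma eV^{\otimes k}$. Conjugate idempotents give equivalent telescopes, and orthogonal sums give wedges. Since $\mathbb{Q}$ and $\F_p$ are splitting fields for $\Sigma_k$, the conjugacy classes of primitive idempotents $e_D$ correspond to the simple $\F_p[\Sigma_k]$-modules $D$, and $\dim e_DM$ is the composition multiplicity $[M:D]$. We write $T(D)=T(e_D)$.

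The staircase partitions in the next proof are modelled on those of J. Smith \cite[Appendix C]{Rav92}.

\begin{lemma}\label{narrow}
There are integers $k_j\to\infty$ with $0\leq k_{j+1}-k_j\leq d$, and simple $\F_p[\Sigma_{k_j}]$-modules $D_j$, such that

$1)$ $T(D_{j+1})$ is a retract of $T(D_j)\wedge X^{\wedge(k_{j+1}-k_j)}$;

$2)$ the graded vector space $\tilde H_\ast(T(D_j);\F_p)$ is nonzero, and is independent of $j$ up to a shift;

$3)$ if $d\geq2$, then $\dim D_j\geq2^{\lfloor j/p\rfloor}$;

$4)$ if $H_\ast(X)$ has torsion, then $T(D_j)$ is rationally contractible.
\end{lemma}
\begin{proof}
Let $m$ and $n$ be the dimensions of the even and odd parts of $V$, and let $U$ be a graded rational vector space with the same Poincar\'e polynomial as $V$. We use the following results of Berele and Regev \cite{BR}. There is a decomposition $U^{\otimes k}=\bigoplus_\mu S^\mu\otimes S_\mu(U)$, with $S^\mu$ the Specht module. The space $S_\mu(U)$ is nonzero exactly when $\mu$ does not contain the box $(m+1,n+1)$; call such $\mu$ \textit{allowable}. If an allowable $\mu$ contains the rectangle with $m$ rows and $n$ columns, then the character of $S_\mu(U)$ is
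\begin{equation}\label{factor}
s_{\mu^+}(x_1,\ldots,x_m)\,s_{\mu^-}(y_1,\ldots,y_n)\prod_{i,l}(x_i+y_l),
\end{equation}
where $\mu^+$ lists the row lengths to the right of the rectangle and $\mu^-$ the column lengths below it.

Say that $D$ \textit{isolates} an allowable partition $\lambda$ if $[S^\mu:D]=\delta_{\lambda\mu}$ for all allowable $\mu$. Then $e_DV^{\otimes k}$ has the Poincar\'e polynomial of $S_\lambda(U)$. Let $\lambda(a,a')$ be the partition containing the rectangle and having
\[
\lambda^+_i=a+(m-i)(p-1),\qquad \lambda^-_l=a'+(n-l)(p-1).
\]
The partition $\lambda(0,0)$ is a $p$-core, because its two staircases are $p$-cores and every hook length in the rectangle is $1$ modulo $p$. Hence its Specht module is simple and alone in its block, and so isolates it. This is $D_0$.

Suppose that $D_j$ isolates $\lambda=\lambda(a,a')$. The residue of a box $(i,l)$ is $l-i$ modulo $p$. The boxes which can be added to $\lambda$ to give an allowable partition are the ends of the first $m$ rows, of residue $\gamma=n-m+a+1$, and the ends of the first $n$ columns, of residue $n-m-a'-1$. Let $c$ be the number of these with residue $\gamma$, and let $\lambda'$ be obtained by adding all $c$ of them. Thus $c=m+n$ and $\lambda'=\lambda(a+1,a'+1)$ if $p$ divides $a+a'+2$. Otherwise $c=m$ and $\lambda'=\lambda(a+1,a')$. Set $k_{j+1}=k_j+c$.

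Let $R$ be the $\gamma$-restriction functor. It is a direct summand of restriction, and in the Grothendieck group it sends $S^\mu$ to the sum of the Specht modules obtained by removing one box of residue $\gamma$ \cite[Section 6.3]{JK}. Adjacent boxes have different residues, so
\[
R^c[S^\mu]=c!\sum_\nu[S^\nu],
\]
where $\nu$ is obtained from $\mu$ by removing $c$ boxes of residue $\gamma$. The Specht modules generate the Grothendieck group. Therefore $[R^cD':D_j]/c!$ is a nonnegative integer for every simple $D'$, and for allowable $\mu$ we have
\[
\sum_{D'}[S^\mu:D']\,\frac{[R^cD':D_j]}{c!}=\delta_{\lambda'\mu}.
\]
It follows that some simple $D_{j+1}$ isolates $\lambda'$ and satisfies $[R^cD_{j+1}:D_j]=c!$.

In particular $e_{D_j}D_{j+1}\neq0$, so a conjugate of $e_{D_{j+1}}$ is a summand of $e_{D_j}\otimes1$. This gives $1)$, and $2)$ follows from (\ref{factor}). Among any $p$ consecutive steps one has $c=d$, which gives $3)$. Finally, if $H_\ast(X)$ has torsion, then the even and odd parts of $U'=\tilde H_\ast(X;\mathbb{Q})$ have dimensions less than $m$ and $n$. The rational homology of $T(D_j)$ is then $\Sigma S_\lambda(U')=0$, since $\lambda$ contains the box $(m,n)$.
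\end{proof}

\subsection{A criterion for hyperbolicity}
Let $\beta_k$ be the Dynkin--Specht--Wever element. We need the following theorem of Wu \cite[Theorem 1.6]{Wu}, in the form stated in \cite[Theorem 3.1]{HW}; see \cite{SW} for spaces which are not suspensions.

\begin{theorem}\label{Lie}
If $k>1$ is prime to $p$, then $\Omega T(\beta_k/k)$ is a retract of $\Omega\Sigma X$. \hfill$\Box$
\end{theorem}

Call a complex \textit{admissible} if $p$ is odd, or if $p=2$ and its ${\rm mod}~2$ cohomology has a nonzero class of odd degree or a nonzero $Sq^2$. Let $W(k)\sim2^k/k$ be the dimension of the weight $k$ part of the free Lie algebra on two generators.

\begin{proposition}\label{periodic}
Suppose that $X$ is admissible and $d\geq2$. There are a noncontractible admissible finite complex $F$ and integers $b$, $h$, $l\geq1$ with the following properties.

$1)$ For all $i\geq0$ and $j\geq1$, a product of $W(hj+li)$ copies of $\Omega\Sigma^{bi+1}F^{\wedge j}$ is a retract of $\Omega\Sigma X$.

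$2)$ If $H_\ast(X)$ is torsion free, then so is $H_\ast(F)$. Otherwise $F$ is rationally contractible and $s(F)\geq s(X)$.
\end{proposition}
\begin{proof}
\textit{\textbf{Step $1$}: split off the loop space of a wedge.}
Take a large prime $k$, and $j$ with $k_j<k\leq k_{j+1}$. The space $T(D_j)\wedge X^{\wedge(k-k_j)}$ is a wedge of spaces $T(D)$. Each has its homology in an interval of degrees whose length is bounded independently of $k$, so $T(D)=\Sigma X'$ for a finite complex $X'$. We can choose $D$ so that $X'$ is admissible. Indeed, for $p=2$ this follows from the K\"unneth and Cartan formulas if $V$ has classes of both parities or $Sq^2\neq0$, and from the oddness of $k$ if $V$ lies in odd degrees.

By Lemma \ref{narrow} we have $\dim D\geq\dim D_j>2k$. The Lie representation is induced from a faithful character of the cyclic group of order $k$ \cite{Klyachko}. Hence the multiplicity $\mu$ of $e_D$ in $\beta_k/k$ is the multiplicity of a primitive $k$-th root of unity as an eigenvalue of a $k$-cycle on $D$. It is the same for all $k-1$ primitive roots. The cycles $(1\,2\,3\cdots k)$ and $(2\,1\,3\cdots k)$ generate the alternating group, which fixes no nonzero vector of $D$. So the fixed space of a $k$-cycle has dimension at most $\frac12\dim D$. Thus $(k-1)\mu\geq\frac12\dim D$, and $\mu\geq2$. By Theorem \ref{Lie}, $\Omega\Sigma(X'\vee X')$ is a retract of $\Omega\Sigma X$.

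\textit{\textbf{Step $2$}: find a periodic retract.}
Apply Lemma \ref{narrow} to $X'$, and call the resulting telescopes $T_j$. The torsion in their homology has bounded order by the K\"unneth formula. So, up to a shift, only finitely many graded groups $\tilde H_\ast(T_j)$ occur. There are only finitely many finite spectra with given homology, as one sees cell by cell from the finiteness of the kernel of the stable Hurewicz map. For large $j$ the spaces $T_j$ are in the Freudenthal range. Hence there are $j<j'$ with $k_j<k_{j'}$ such that $T_j=\Sigma F$ and $T_{j'}\simeq\Sigma^{b+1}F$, where $b>0$.

Put $h=k_j$ and $l=k_{j'}-k_j$. Then $\Sigma F$ is a retract of $\Sigma X'^{\wedge h}$, and $\Sigma^{b+1}F$ is a retract of $\Sigma F\wedge X'^{\wedge l}$. If $F$ is not admissible, replace it by the admissible complex $F\wedge X'$, and $h$ by $h+1$. By iteration, $\Sigma^{bi+1}F^{\wedge j}$ is a retract of $\Sigma X'^{\wedge(hj+li)}$ for all $i\geq 0$ and $j\geq 1$. Now $1)$ follows from Step $1$ and the Hilton--Milnor theorem. Part $2)$ follows from the K\"unneth formula and Lemma \ref{narrow}.
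\end{proof}

For the rest of the paper we fix $X$, $F$ and $b$ as in this proposition.

\begin{corollary}\label{criterion}
Let $G$ be a stable retract of some $F^{\wedge j}$, and let $K\geq1$ and $w$ be integers. Suppose that $\pi_{Kbi+w}(\Sigma^{bi+1}G)$ has a $\Z/p^r$-summand for all $i$ in an infinite arithmetic progression. Then $\Sigma X$ satisfies (\ref{gap}), and so is $\Z/p^r$-hyperbolic.
\end{corollary}
\begin{proof}
For large $i$ the space $\Sigma^{bi+1}G$ is a retract of $\Sigma^{bi+1}F^{\wedge j}$. So $\pi_{Kbi+w}(\Sigma X)$ has at least $W(hj+li)$ such summands for all large $i$ in the progression.
\end{proof}

We have no control over $b$. The following lemma makes up for this.

\begin{lemma}\label{bottom}
Suppose that the greatest common divisor of the degrees in which $\tilde H_\ast(F;\F_p)$ is nonzero is prime to $2p$. Then some $F^{\wedge j}$ has a nonzero stable retract whose bottom degree is prime to $2p$.
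\end{lemma}
\begin{proof}
The bottom degrees of nonzero retracts of smash powers of $F$ form an additive semigroup. It contains all large multiples of its greatest common divisor $g_0$. So it suffices to show that all these retracts have their ${\rm mod}~p$ homology in degrees divisible by $g_0$.

If not, choose a retract $A$ with bottom degree $c$ and with homology in degree $c+g$, where $g_0\nmid g$ and $g$ is as small as possible. Let $U=H_c(A;\F_p)$, and let $c+g_1$ be the next degree with nonzero homology, so $0<g_1\leq g$. Take the least $k$ such that some simple $\F_p[\Sigma_k]$-module $D$ is not a composition factor of $U^{\otimes k}$. Such $k$ exists, because there are $p$-cores with more than $\dim U$ rows and columns. The module $D$ is a quotient of a module induced from a simple $\F_p[\Sigma_{k-1}]$-module. By minimality it is therefore a composition factor of the module induced from $U^{\otimes(k-1)}$. This induced module is a summand of $H_\ast(A^{\wedge k};\F_p)$ in each of the degrees $kc+g_1$ and $kc+g$. So the retract $e_DA^{\wedge k}$ has bottom degree $kc+g_1$, and has homology in degree $kc+g$, which is not divisible by $g_0$. This contradicts the choice of $g$.
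\end{proof}

\section{The $p$-th layer and unstable homotopy groups}\label{sec:layer}
\noindent Let $P_n$ be the Goodwillie tower of the identity functor \cite{Goodwillie, AM}. The fibre of $P_nY\to P_{n-1}Y$ is $\Omega^\infty\D_n(Y)$, where
\[
\D_n(E)=(\partial_n\wedge E^{\wedge n})_{h\Sigma_n}.
\]
Here $\partial_n$ is the dual of $S^1\wedge\Pi_n^\diamond$, and $\Pi_n^\diamond$ is the unreduced suspension of the complex of proper nontrivial partitions of $n$ letters. Nonequivariantly $\partial_n$ is a wedge of $(1-n)$-spheres. If $Y$ is $(N-1)$-connected, then $Y\to P_nY$ is at least $(n+1)(N-1)$-connected.

Let $\rho=1+\bar\rho$ be the real permutation representation of $\Sigma_p$. For a connective spectrum $E$ and $n\in\Z$, put
\[
\E_n(E)=\Sigma^{-pn}\D_p(\Sigma^nE)=(S^{n(\rho-p)}\wedge\partial_p\wedge E^{\wedge p})_{h\Sigma_p}.
\]
This spectrum has no homotopy below degree $1-p$.

\begin{lemma}\label{James}
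For each $w$ there is $M=2p^e$ such that $\pi_w\E_n(E)\cong\pi_w\E_{n+M}(E)$ for all $n$ and all connective $E$.
\end{lemma}
\begin{proof}
The group can be computed over the $(w+p)$-skeleton of $B\Sigma_p$. There the oriented $p$-local spherical fibration of $2(\rho-p)$ has $p$-power order, since the positive stable stems are finite $p$-groups.
\end{proof}

The choice of suspension degrees by their $p$-adic digits in the next proposition is an idea used by Huang, Li, Wu and Yang \cite[Proposition 2.2]{HLWY}, who embed the homotopy of a layer of a rationally trivial complex into unstable homotopy. We need a version with coefficients, since an embedding need not preserve summands. For the Adams filtration argument compare \cite{Kuhn} and \cite[Lemma 3.2]{HWY}.

\begin{proposition}\label{generic}
Let $E$ be a connective finite spectrum, $w\geq1-p$ and $R\geq1$. Every infinite arithmetic progression of positive integers contains another one, whose members $N$ have the following property. For $Y=\Sigma^NE$ and $t=pN+w$ we have $\pi_tY\cong\pi_tP_pY$, and the connecting map
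\[
[P^t(p^r),\Omega P_{p-1}Y]\longrightarrow[P^t(p^r),\Omega^\infty\D_p(Y)]
\]
is zero for $1\leq r\leq R$.
\end{proposition}
\begin{proof}
The isomorphism holds for all large $N$. Put $L=2R(w+p)$.

\textit{\textbf{Step $1$}: split the lower layers.}
Let $\phi:Y\to Y$ have degree $\ell$, a primitive root modulo $p$. For $n<p$ the spectrum $\D_n(Y)$ is a natural retract of $\partial_n\wedge Y^{\wedge n}$, so $\phi$ acts on its homotopy by $\ell^n$. The numbers $\ell,\ldots,\ell^{p-1}$ are distinct modulo $p$. Hence there are polynomials $f_n$ over $\Z_{(p)}$ such that the $f_n(\phi)$ are complementary projections of $\pi_\ast P_{p-1}Y$ onto the eigenspaces. Realize them by loop sums. The maps $\Omega P_{p-1}Y\to\Omega P_nY\leftarrow\Omega^{\infty+1}\D_n(Y)$ induce equivalences on the telescopes of $f_n(\phi)$. Therefore
\begin{equation}\label{split}
\Omega P_{p-1}Y\simeq\prod_{n<p}\Omega^{\infty+1}\D_n(Y).
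\end{equation}
By additivity it suffices to treat a map from $P^t(p^r)$ which factors through $\Omega^\infty E_0$, where $E_0=\Sigma^{nN-1}\partial_n\wedge E^{\wedge n}$ and $n<p$.

\textit{\textbf{Step $2$}: choose $N$.}
Each generator of the May spectral sequence has positive homological degree, and its internal degree is a sum of at most four numbers $\pm p^i$ \cite[Section 3.2]{Rav86}. So the internal degrees in which the cohomology of the Steenrod algebra is nonzero below homological degree $pL$ lie in at most $(2e+1)^{4pL}$ classes modulo $p^e$. On the other hand, $p-n$ is a unit, and the given progression meets a fixed positive proportion of the classes modulo $p^e$. For any constant $c$ we can therefore take $e$ large and find a subprogression on which no $(p-n)N$, $0<n<p$, is within $c$ of such an internal degree.

The cells of $E_0\wedge S/p^r$ are at bounded distance from dimension $nN$. So for suitable $c$ its Adams $E_2$-term vanishes in stem $t$ below filtration $pL$. Let $E_i=I^{\wedge i}\wedge E_0$ be the Adams tower, where $I$ is the fibre of $S\to H\F_p$. We conclude that every map $P^t(p^r)\to\Omega^\infty E_0$ lifts to $\Omega^\infty E_{pL}$.

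\textit{\textbf{Step $3$}: show that the composite is null.}
The spectrum $\Sigma^\infty\Omega^\infty E_i$ has a natural convergent tower with layers $(E_i^{\wedge j})_{h\Sigma_j}$ \cite{AK}. For large $N$, only the layers with $j\leq p$ matter through degree $t+1$. The map $E_{i+1}\to E_i$ is null after extension of scalars to $H\F_p$, so it is zero on the ${\rm mod}~p$ homology of each layer. Hence $\Omega^\infty E_{i+p}\to\Omega^\infty E_i$ is zero on reduced ${\rm mod}~p$ homology through degree $t$.

The target of the connecting map is $\pi_tZ$, where $Z$ is the $t$-th Postnikov section of $\D_p(Y)\wedge S/p^r$. This spectrum has at most $w+p$ nonzero homotopy groups, each annihilated by $p^{2r}$. So it is an iterated extension of at most $L$ Eilenberg--Mac Lane spectra of $\F_p$-vector spaces, in degrees at most $t$. Our element factors through
\[
\Sigma^\infty\Omega^\infty E_{pL}\wedge S/p^r\longrightarrow\Sigma^\infty\Omega^\infty E_0\wedge S/p^r\longrightarrow Z.
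\]
The first arrow is a composite of $L$ maps which vanish in ${\rm mod}~p$ cohomology through degree $t$. Hence the composite is null.
\end{proof}

\begin{corollary}\label{compare}
Let $N$, $Y$ and $t$ be as in Proposition \ref{generic}, with $R=r+1$. If $\pi_w\E_N(E)$ has a $\Z/p^r$-summand, then so does $\pi_tY$. The converse holds if $r\geq2$ and $p^{r-1}\pi_tP_{p-1}Y=0$.
\end{corollary}
\begin{proof}
Write $A=\pi_w\E_N(E)=\pi_t\D_p(Y)$. Since $\pi_t(-)/p^m$ embeds naturally in $[P^t(p^m),-]$, the map $i:A\to\pi_tY$ is injective modulo $p^m$ for $m\leq r+1$. The first claim follows from Lemma \ref{summand}.

For the converse, let $x$ generate a $\Z/p^r$-summand of $\pi_tP_pY$. Its image in $\pi_tP_{p-1}Y$ extends over $P^{t+1}(p^{r-1})$, and this extension lifts to $P_pY$ by the proposition. So $x=x_1+i(y)$ with $p^{r-1}x_1=0$. Then $p^{r-1}y\notin p^rA$. Also $i(p^ry)=0$, so $p^ry\in p^{r+1}A$. Apply Lemma \ref{summand} again.
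\end{proof}

\section{The hyperbolicity of suspensions with torsion}\label{sec:torsion}
\subsection{The intermediate orders}
We work with the tower that underlies Mahowald's root invariant \cite{MR}. Maps of representation spheres are taken in the homotopy category of $p$-local spectra with a $\Sigma_p$-action, in the Borel sense. Let $\alpha:S^0\to S^{\bar\rho}$ be the inclusion.

\begin{lemma}\label{euler}
There is a map $\beta:S^{\bar\rho}\to S^0$ such that the element $u=\beta\alpha$ of $[S^0,S^0]$ satisfies $u\cdot\alpha=p\alpha$ and $u\cdot\beta=p\beta$.
\end{lemma}
\begin{proof}
Let $B$ be the homotopy orbit space of the unit sphere $S(\bar\rho)$. Restriction to a point is an isomorphism from the stable cohomotopy group $\pi^{-i}(B_+)$ to $\pi_iS$ for $i=0,1$. Indeed, $B$ is contractible for $p=2$. For odd $p$, $B_+$ is a stable retract of $(S^{p-2}/C_p)_+$, and $\pi_jS=0$ for $0<j\leq p-1$. The cofibration $S(\bar\rho)_+\to S^0\to S^{\bar\rho}$ now shows that
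\[
\alpha^\ast:[S^{\bar\rho},S^0]\longrightarrow[S^0,S^0]
\]
is injective, and that its image consists of the maps of degree zero.

Let $\tau\in[S^0,S^0]$ be the transfer of the identity from $\Sigma_{p-1}$. It has degree $p$, so $p-\tau=\beta\alpha$ for some $\beta$. The restriction of $\alpha$ to $\Sigma_{p-1}$ is null, because this subgroup fixes a line in $\bar\rho$. Hence $\tau\cdot\alpha=0$. Then $\alpha^\ast(\tau\cdot\beta)=0$, and so $\tau\cdot\beta=0$.
\end{proof}

For a connective spectrum $E$ put
\[
Z_n(E)=(S^{n\bar\rho}\wedge\partial_p\wedge E^{\wedge p})_{h\Sigma_p}=\Sigma^{n(p-1)}\E_n(E),\qquad G_n(E)=\pi_{-2}Z_n(E).
\]
We have natural maps $\alpha:G_n\to G_{n+1}$ and $\beta:G_{n+1}\to G_n$, and $G_n=0$ for large $n$.

\begin{lemma}\label{Segal}
There are $x_n\in G_n(S)$, $n\in\Z$, with $\alpha x_n=x_{n+1}$, such that for some $n$ the image of $p^{r-1}x_n$ in $G_n(H\Z/p^r)$ is nonzero.
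\end{lemma}
\begin{proof}
Let $Z(E)=\holim_{n\to-\infty}Z_n(E)$. By the transfer, $Z(E)$ is a natural retract of the same limit formed with $C_p$ in place of $\Sigma_p$. Since $C_p$ acts freely on $S(\bar\rho)$, that limit is $\Sigma^{-1}(\partial_p\wedge E^{\wedge p})^{tC_p}$. The group $C_p$ fixes no proper nontrivial partition. So the fibre of the map $\partial_p\to S^{-1}$ dual to $S^1\subset S^1\wedge\Pi_p^\diamond$ is built from finitely many free $C_p$-cells, and in both limits $\partial_p$ may be replaced by $S^{-1}$.

The Segal conjecture, in the form \cite[Theorem III.1.7]{NS}, gives a natural equivalence $(E^{\wedge p})^{tC_p}\simeq E^\wedge_p$ for connective $E$. Thus $Z(E)$ is a natural retract of $\Sigma^{-2}E^\wedge_p$. For $E=S$ it is the whole spectrum, since $\holim(S^{n\bar\rho})_{h\Sigma_p}\simeq\Sigma^{-1}S^\wedge_p$ by the theorem of Lin and Gunawardena \cite{Lin, AGM}. By naturality, the image of $\pi_{-2}Z(S)$ in $\pi_{-2}Z(H\Z/p^r)$ is $\Z/p^r$. The homotopy groups of $Z_n(H\Z/p^r)$ are finite, so $\pi_{-2}Z(H\Z/p^r)=\lim_nG_n(H\Z/p^r)$. Take the $x_n$ to be the images of a generator of $\pi_{-2}Z(S)$.
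\end{proof}

\begin{proposition}\label{steps}
Let $E$ be a connective spectrum such that $\pi_0E$ maps onto $\Z/p^r$. Then $\pi_w\E_n(E)$ has a $\Z/p^r$-summand for some $n$ and $w$.
\end{proposition}
\begin{proof}
Suppose that no $G_n(E)$ has such a summand, and put $\Gamma_n=p^{r-1}G_n(E)$. By Lemma \ref{summand},
\begin{equation}\label{divide}
y\in\Gamma_n\ \text{ and }\ py\in p^2\Gamma_n\quad\Longrightarrow\quad y\in p\Gamma_n.
\end{equation}
We show by downward induction that $u\Gamma_n\subseteq p^2\Gamma_n$. This is trivial for large $n$. Assume it for $n+1$. For $y\in\Gamma_n$ and $z\in\Gamma_{n+1}$, Lemma \ref{euler} gives
\[
p\,\alpha y=u\,\alpha y\in p^2\Gamma_{n+1},\qquad p\,\beta z=\beta(uz)\in p^2\Gamma_n.
\]
By (\ref{divide}) we get $\alpha\Gamma_n\subseteq p\Gamma_{n+1}$ and $\beta\Gamma_{n+1}\subseteq p\Gamma_n$. Hence $u\Gamma_n=\beta\alpha\Gamma_n\subseteq p^2\Gamma_n$, which completes the induction.

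Along the way we have shown that $\alpha\Gamma_n\subseteq p\Gamma_{n+1}$ for all $n$. Factor the unit of $H\Z/p^r$ as $S\to E\to H\Z/p^r$. The image of $p^{r-1}x_n=\alpha^j(p^{r-1}x_{n-j})$ in $G_n(E)$ is divisible by $p^j$ for every $j$. So it maps to zero in the finite group $G_n(H\Z/p^r)$, for all $n$. This contradicts Lemma \ref{Segal}.
\end{proof}

\subsection{The order $p^{s+1}$}
The classes used here are those of Cohen, Moore and Neisendorfer \cite{CMN} and, for $p=2$, of Cohen \cite{Cohen}. The point is that they are detected in the homology of the layer.

\begin{proposition}\label{top}
Let $E$ be a connective spectrum such that $\pi_0E$ has a $\Z/p^s$-summand. Then $\pi_w\E_n(E)$ has a $\Z/p^{s+1}$-summand, where $(n,w)=(0,-1)$ for odd $p$ and $(n,w)=(3,0)$ for $p=2$.
\end{proposition}
\begin{proof}
The summand gives a map $S/p^s\to E$ which has a retraction after extension of scalars to $H\Z$. Since $H\Z\wedge\E_n(E)$ is a functor of the $H\Z$-module $H\Z\wedge E$, the map $H_w\E_n(S/p^s)\to H_w\E_n(E)$ is split injective. So it suffices to show that $\pi_w\E_n(S/p^s)$ has a $\Z/p^{s+1}$-summand and maps isomorphically to $H_w\E_n(S/p^s)$.

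Let $p$ be odd. The Hurewicz map is an isomorphism because $w-(1-p)=p-2<2p-3$. For even $N$ and $Y=P^{N+1}(p^s)$, the group $\pi_{pN-1}Y$ has a $\Z/p^{s+1}$-summand \cite{CMN, Neisen81}. By (\ref{split}), $p^s$ annihilates $\pi_\ast P_{p-1}Y$. Now apply the converse part of Corollary \ref{compare} to the progression of multiples of the period $M$ in Lemma \ref{James}.

Let $p=2$. We have to consider degree $7$ of the extended square of $\Sigma^3S/2^s$. Its $8$-skeleton is $\Sigma^3\mathbb{R}P_3^5$, with cells $c_6$, $c_7$, $c_8$, together with two cells $xy$ and $y^2$. Here $x$ and $y$ are the cells of $\Sigma^3S/2^s$, of dimensions $3$ and $4$. With suitable orientations,
\[
\partial c_7=2c_6,\qquad\partial(xy)=2^sc_6,\qquad\partial c_8=0.
\]
So the $7$-cycles are generated by $xy-2^{s-1}c_7$. The coefficient of $xy$ in $\partial(y^2)$ is $\pm2^{s+1}$, and hence $H_7=\Z/2^{s+1}$. The Hurewicz map is onto in degree $7$, and its kernel is generated by $\eta$ on the bottom cell. This element is the attaching map of $c_8$, since $Sq^2$ is nonzero on $H^3(\mathbb{R}P_3^5;\F_2)$. So the kernel is zero.
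\end{proof}

\subsection{Hyperbolicity}
\begin{theorem}\label{shift}
Let $X$ be a connected finite complex with $\dim\tilde H_\ast(X;\F_p)\geq2$. Then $\Sigma X$ satisfies (\ref{gap}) in each of the following cases:

$1)$ $H_\ast(X)$ has $p$-torsion and $r\leq s(X)+1$;

$2)$ $p=2$, $H_\ast(X)$ is torsion free and nonzero in an odd degree, and $r\geq1$.
\end{theorem}
\begin{proof}
In both cases $X$ is admissible, so we may take $F$ as in Proposition \ref{periodic}. In case $1)$ the ${\rm mod}~p$ homology of $F$ is nonzero in two consecutive degrees. In case $2)$ we can arrange that it is nonzero in an odd degree: the proof of Proposition \ref{periodic} applies unchanged with this property in place of admissibility. By Lemma \ref{bottom}, a smash power of $F$ has a stable retract $A$ whose bottom degree $c$ is prime to $2p$.

Let $\iota:S^c\to A$ generate a cyclic summand $C$ of $\pi_cA=H_c(A)$. In case $1)$ we have $C=\Z/p^s$ with $s\geq s(X)$, and in case $2)$ we have $C=\Z_{(2)}$. Put $E_j=\Sigma^{-cj}A^{\wedge j}$, and let $E$ be the colimit of the $E_j$ along $\iota$. Then $E$ is connective and $C$ is a summand of $\pi_0E$. By Proposition \ref{steps} or Proposition \ref{top}, some $\pi_w\E_n(E)$ has a $\Z/p^r$-summand. The functor $\pi_w\E_n$ commutes with sequential colimits. So by condition $2)$ of Lemma \ref{summand}, $\pi_w\E_n(E_j)$ has such a summand for all large $j$.

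Let $M$ be the period in Lemma \ref{James}, which does not depend on $j$. Since $c$ is prime to $M$, we can fix a large $j$ with $cj+1\equiv n$ modulo $M$. For $i$ divisible by $M$ we have
\[
\Sigma^{bi+1}A^{\wedge j}=\Sigma^NE_j,\qquad N=bi+cj+1\equiv n\pmod M.
\]
Thus $\pi_w\E_N(E_j)$ has a $\Z/p^r$-summand. By Corollary \ref{compare}, so does $\pi_{pN+w}(\Sigma^{bi+1}A^{\wedge j})$ for all $i$ in a subprogression. Corollary \ref{criterion} completes the proof.
\end{proof}

A complex with $p$-torsion has $\dim\tilde H_\ast(X;\F_p)\geq2$, so this proves Theorem \ref{main}.

\section{The hyperbolicity of torsion free suspensions}\label{sec:free}
\noindent It remains to treat torsion free $X$ when $p$ is odd, and when $p=2$, the homology lies in even degrees and $Sq^2\neq0$. The complex $F$ then has the same properties, and so does $F\wedge F$, which has nonzero homology in even degrees.

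Let $K$ be $p$-complete complex $K$-theory. Let $q$ be a primitive root modulo $p^2$ if $p$ is odd, and let $q=5$ if $p=2$. In this section we write
\[
V=K_0(F\wedge F)\oplus K_2(F\wedge F),\qquad\sigma=\psi^q,\qquad\delta=\sigma-1,
\]
using reduced $K$-homology. The module $V$ is free over $\Z_p$. The skeletal filtration gives a basis in which each $\psi^k$ is upper triangular, with diagonal entries fixed powers of $k$. Two diagonal entries of $\sigma$ have ratio $q$. Let $N$ be the order of $\sigma$ on $V/p$.

\subsection{Two algebraic lemmas}
\begin{lemma}\label{order}
If $p$ is odd or $N>1$, then $\sigma^N\not\equiv1$ modulo $p^2$. If $p=2$, then $\psi^{-1}$ is not congruent modulo $2$ to a power of $\sigma$.
\end{lemma}
\begin{proof}
Let $g$ be upper triangular with diagonal entries $1$ modulo $p$, or modulo $4$ if $p=2$. We claim that $g\not\equiv1$ modulo $p$ implies $g^p\not\equiv1$ modulo $p^2$. Pass to a minimal diagonal block on which $g$ is nontrivial modulo $p$. There $g=1+y$ with $y=cE+pB$, where $c$ is a unit, $E$ is the matrix unit in the upper right corner, and $B$ is upper triangular. Modulo $p^2$ we have $y^2\equiv pc(B_{11}+B_{nn})E$, where $n$ is the size of the block, and $y^3\equiv0$. Also $y^2\equiv0$ if $p=2$. So $g^p\equiv1+pcE$, as claimed.

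The order $N$ is $p-1$ times a power of $p$. If $p$ divides $N$, apply the claim to $\sigma^{N/p}$. If $p$ is odd and $N=p-1$, use $q^{p-1}\not\equiv1$ modulo $p^2$.

Let $p=2$. Since $Sq^2\neq0$, a suspension of $\mathbb{C}P^2$ is a stable summand of a quotient of two skeleta, so $\psi^{-1}\not\equiv1$ modulo $2$. If $\psi^{-1}\equiv g$ modulo $2$ for a power $g$ of $\sigma$, then $g^2=(g\psi^{-1})^2\equiv1$ modulo $4$. This contradicts the claim.
\end{proof}

\begin{lemma}\label{tilting}
Let $M$ be an algebraic representation of $GL(V)$ on a finitely generated free $\Z_p$-module. Then $M$ has an equivariant embedding, split over $\Z_p$, in a finite sum of representations $V^{\otimes j}\otimes\det^i$ with $j\geq1$ and $i\in\Z$.
\end{lemma}
\begin{proof}
We use standard facts on tilting modules \cite[Chapters II.B and II.E]{Jantzen}. Let $St$ be the Weyl module over $\Z_p$ with highest weight $\nu=(p^e-1)({\rm rank}\,V-1,\ldots,1,0)$. Its reduction is the Steinberg module, which is both simple and induced. The coevaluation $M\to(M\otimes St)\otimes St^\ast$ is split over $\Z_p$. So it suffices to show that $M\otimes St$ and $St^\ast$ are direct summands of sums of the stated form.

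Take $e$ large and reduce modulo $p$. By the tensor identity and Kempf vanishing, $M\otimes St$ is filtered by induced modules with highest weights $\nu+\mu$, where $\mu$ is a weight of $M$. Its dual has a similar filtration. So it is a sum of indecomposable tilting modules with strictly decreasing highest weights, and so is $St^\ast$. After a determinant twist, such a weight is a partition of some $j\geq1$ with distinct parts. It is then $p$-regular, so its tilting module is a summand of $(V/p)^{\otimes j}$ \cite{Erdmann}. Finally, homomorphisms between tilting reductions of lattices lift to the lattices, since ${\rm Ext}^1$ vanishes between tilting modules. Hence the splittings lift to $\Z_p$.
\end{proof}

\subsection{Infinite implications}
Let $\OO$ be the coordinate ring of $GL(V)$ over $\Z_p$, with $GL(V)$ acting by translation. For an element $g$ of any representation, write $g'=g$ if $p$ is odd, and $g'=g+\psi^{-1}g$ if $p=2$. The next proof follows the pattern of Browder's infinite implications \cite{Browder}.

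\begin{proposition}\label{Bockstein}
Let $r\geq1$, with $r\geq2$ if $p=2$. There are $f,g\in\OO$ such that $\delta f=p^rg$ and $p^{r-1}g'\notin\delta\OO+p^r\OO$.
\end{proposition}
\begin{proof}
Let $A$ be the localization of $\OO$ at the prime ideal $(p)$, and let $\kappa=A/p$. This is a finitely generated field, on which $\sigma$ has order $N$.

\textit{\textbf{Step $1$}: the Bockstein spectral sequence of $\delta$.}
For $r\geq1$ define subgroups of $\kappa$ by
\[
Z_r=\{\bar f\mid\delta f\in p^rA\},\qquad B_r=\{\bar g\mid p^{r-1}g\in\delta A+p^rA\}.
\]
Division of $\delta$ by $p^r$ gives $d_r:Z_r\to\kappa/B_r$, with kernel $Z_{r+1}$ and image $B_{r+1}/B_r$. The formula $\delta(hf)=\sigma(h)\delta f+f\delta h$ shows that $Z_r$ is a subfield, that $B_r$ is a $Z_r$-subspace, and that $d_r$ is a derivation. In particular $Z_r^p\subseteq Z_{r+1}$, so $Z_r$ is finite over $Z_{r+1}$.

The field $Z_1$ is the fixed field of $\sigma$, and the trace identifies $\kappa/B_1$ with $Z_1$. By induction $\kappa/B_r$ has dimension one over $Z_r$ for all $r$. Indeed, if this holds for $r$, then the source and target of $d_r$ have the same finite dimension over $Z_{r+1}$, and the kernel has dimension one.

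Under the trace, $d_1$ is the restriction to $Z_1$ of the derivation $(\sigma^N-1)/p$ of $\kappa$. Since $\kappa/Z_1$ is separable, $d_1\neq0$ exactly when $\sigma^N\not\equiv1$ modulo $p^2$. By Lemma \ref{order}, this holds for odd $p$.

\textit{\textbf{Step $2$}: if $d_r\neq0$, then $d_{r+1}\neq0$.}
Identify $\kappa/B_r$ with $Z_r$, by the trace if $r=1$. Then $d_r$ becomes a nonzero derivation $\xi$ of $Z_r$, and $\kappa/B_{r+1}=Z_r/\xi Z_r$. Expanding $(f+p^rg)^p$ gives
\[
d_{r+1}(f^p)=f^{p-1}\xi f\qquad(f\in Z_r),
\]
with an additional term $(\xi f)^2$ when $p^r=2$.

The derivations of $Z_r$ form a finite dimensional $Z_r$-vector space. Take the least $c\geq1$ for which there is a relation $\sum_{i=0}^ca_i\xi^{p^i}=0$ with $a_i\in Z_r$ and $a_c=1$. The operator $\Lambda=\sum_ia_i\xi^{p^i-1}$ vanishes on $\xi Z_r$. Hochschild's identity \cite{Hochschild} states that
\[
\xi^{p-1}(f^{p-1}\xi f)=f^{p-1}\xi^pf-(\xi f)^p
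\]
for any derivation in characteristic $p$. Applying it successively to $\xi,\xi^p,\ldots$ gives $\xi^{p^i-1}(f^{p-1}\xi f)=f^{p-1}\xi^{p^i}f-(\xi^{p^{i-1}}f)^p$ for $i\geq1$. Therefore
\begin{equation}\label{Lambda}
\Lambda(f^{p-1}\xi f)=-\sum_{i=1}^ca_i(\xi^{p^{i-1}}f)^p.
\end{equation}
By the minimality of $c$, the vectors $(\xi f,\ldots,\xi^{p^{c-1}}f)$ span the $c$-dimensional space over $Z_r$. So do their coordinatewise $p$-th powers. Hence (\ref{Lambda}) is nonzero for some $f$. This proves the step if $p^r\neq2$.

If $p^r=2$, the additional term contributes $a_0(\xi f)^2$. Here $\xi$ is nilpotent, because the matrix $(\sigma^N-1)/2$ is strictly triangular modulo $2$. If $a_0\neq0$, the relation would give $\ker\xi^2=\ker\xi$, which is impossible. So $a_0=0$, and the step holds here too.

If $p=2$ and $d_1=0$, then $N=1$ and $\sigma\equiv1$ modulo $4$. As $q=5$, we have $\sigma\not\equiv1$ modulo $8$, so $d_2\neq0$. Thus $d_r\neq0$ for every $r$ in the statement.

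\textit{\textbf{Step $3$}: return to $\OO$.}
We have found $f,g\in A$ with $\delta f=p^rg$ and $\bar g\notin B_r$. Let $h\in\OO\setminus p\OO$ be the $p^r$-th power of an element which is $\sigma$-invariant modulo $p$. Then $\delta h\in p^{r+1}\OO$. So replacing $f$ by $hf$ replaces $\bar g$ by $\bar h\bar g\notin B_r$. Using the product of the first $N$ translates of a denominator of $f$, we arrange that $f,g\in\OO$. This finishes the proof for odd $p$.

Let $p=2$, and suppose that $\bar g+\psi^{-1}\bar g\in B_r$. By Lemma \ref{order}, $\psi^{-1}$ acts nontrivially on $Z_1$, which is the fraction field of $(\OO/2)^\sigma$. So there is $h$ as above with $\psi^{-1}\bar h\neq\bar h$. After multiplication by $h$, the class of $g'$ in $\kappa/B_r$ becomes $(\bar h-\psi^{-1}\bar h)\bar g\neq0$.
\end{proof}

\subsection{Hyperbolicity}
\begin{theorem}\label{free}
Let $X$ be a connected finite complex such that $\tilde H_\ast(X)$ is torsion free of rank at least two. If $p=2$, suppose that it lies in even degrees and that $Sq^2\neq0$. Then $\Sigma X$ satisfies (\ref{gap}) for every $r\geq1$.
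\end{theorem}
\begin{proof}
Suppose first that $p^r\neq2$. Take $f$ and $g$ from Proposition \ref{Bockstein}, and a finitely generated subrepresentation $M\subset\OO$ containing them. Embed $M$ in a representation $T$ as in Lemma \ref{tilting}. Equivariant maps to $\OO$ correspond to linear forms, so the inclusion of $M$ extends to an equivariant map $T\to\OO$. Hence in $T$ we have
\[
\delta f=p^rg,\qquad p^{r-1}g'\notin\delta T+p^rT.
\]
Each $\psi^k$ acts on $\det$ by a fixed power of $k$. By the K\"unneth formula, $T$ is therefore a summand of $K_0(G)$, compatibly with the Adams operations, where $G$ is a finite wedge of shifts of positive smash powers of $F$.

Let $J$ be the fibre of $\delta:K\to K$. Since $K_\ast(G)$ is free, $K_0(G)/\delta$ is a direct summand of $J_{-1}(G)$. For odd $p$ we have $J=L_{K(1)}S$ \cite{Bousfield}, and $g$ generates a $\Z/p^r$-summand of $\pi_{-1}L_{K(1)}G$. For $p=2$, the spectrum $L_{K(1)}S$ is the fibre of $\psi^5-1$ on $KO^\wedge_2$. The realification of $g$ gives an element of $\pi_{-1}L_{K(1)}G$ which is annihilated by $2^r$ and maps to the class of $g'$ in $J_{-1}(G)$. By Lemma \ref{summand} we again get a $\Z/p^r$-summand.

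Let $\theta:S/p^r\to\Sigma S/p^r$ be $p^{r-1}$ times the Bockstein. By Lemma \ref{summand}, the homotopy of a spectrum $E$ has a $\Z/p^r$-summand exactly when $E\wedge\theta$ is nonzero on homotopy groups. There is a $v_1$-self-map $v$ of $S/p^r$ which commutes with $\theta$ \cite{HS}. By the telescope theorem of Mahowald and Miller at height one (see \cite{Bousfield}),
\[
\pi_\ast(L_{K(1)}G\wedge S/p^r)=v^{-1}\pi_\ast(G\wedge S/p^r).
\]
So $G\wedge\theta$ is nonzero on homotopy groups. Hence some stable homotopy group of some $F^{\wedge j}$ has a $\Z/p^r$-summand, and Corollary \ref{criterion} applies by the Freudenthal theorem.

Finally let $p^r=2$. Let $c$ be the bottom degree of $F$, which is even, and put $H=H_c(F)$. For odd $n$ we have
\[
\pi_{-1}\E_n(\Sigma^{-c}F)=(H\otimes H)/(x\otimes y+y\otimes x),
\]
and this has a $\Z/2$-summand. Apply Corollary \ref{compare} to the progression $bi+c+1$ with $i$ even, and then Corollary \ref{criterion}.
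\end{proof}

Together with case $2)$ of Theorem \ref{shift}, this proves Theorem \ref{mainfree}.

\end{document}
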